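# Zero temperature phases of light in the thermodynamic limit from dilute non-Markovian reservoirs

Claude

*Autonomous unpublished manuscript*

## Abstract

Frequency-dependent pump and loss have been proposed as a way to hold a lossy photon lattice in its ground state. The evidence for the Bose-Hubbard model comes from chains of a few sites, with reservoirs on every site. We prove that the method works in the thermodynamic limit, in any dimension, and that the reservoirs may be arbitrarily dilute. After a finite time, the time-averaged state is locally indistinguishable, to any prescribed accuracy, from a state whose energy exceeds that of the ground state by a constant per reservoir. The relaxation time and the tolerable photon loss rate do not depend on the lattice size. No gap, mixing, weak coupling or occupation cutoff is assumed. The result covers Mott insulating, superfluid and critical regimes, as well as disorder and synthetic gauge fields. As a first step, we show from causality that a fluid which has stopped radiating has no energy left to release at the reservoirs. As a second step, we use the Kerr nonlinearity to carry this property into the bulk. The thresholds are uniform in the size, but they are not explicit.

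## 1. Introduction

Arrays of nonlinear resonators can host strongly correlated fluids of light [1], provided that lost photons are replaced without heating the fluid. Autonomous schemes do this with reservoirs that emit only at selected frequencies [2,3], and they have produced a photonic Mott insulator in the laboratory [4].

The most ambitious version combines a broadband pump below a frequency $\mu$ with a broadband loss above it. It was introduced in [5] and reviewed by Lebreuilly and Carusotto [6]. For Bose-Hubbard chains of up to seven sites, they found a fidelity of at least 0.99 with the ground state at chemical potential $\mu$ across the phase diagram. They explained this by noting that the engineered golden-rule transitions all lower the energy. They left open what happens with gauge fields, at strong reservoir coupling, and when the emitters are too sparse to reach most of the lattice.

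Lowering the energy does not guarantee reaching the ground state. Weakly coupled cold baths can stall in local minima [7], and fractionalized holes defeat the refilling of a Laughlin liquid [8]. Rigorous results have accordingly been restricted in scope.

- Fast ground-state cooling is known for weakly interacting spins and fermions [9], and for a class of lattice fermions with a driven bath on all sites [10].
- For the Bose-Hubbard model at general hopping, the known gap of a positive-temperature Gibbs sampler is exponentially small in the number of sites [11].
- Nearly stationary states of detailed-balance qubit dynamics, with jumps on every site, are local minima of the free energy [12].
- Cooling through a subsystem has been studied for frustration-free targets [13] and for the zero-excitation state [14].
- Return to the ground state under a field at zero temperature is proved for small systems, at weak coupling and under a golden-rule condition [15].

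Here we prove a guarantee that is uniform in the volume and holds throughout the Bose-Hubbard phase diagram, with reservoirs on an arbitrarily small fraction of the sites. We treat the reservoirs to all orders in the coupling. This matters because a state with no downhill one-photon transition may still decay by emitting several quanta through virtual intermediate states. We show that such processes leave no local trap.

Several tools are borrowed. Deducing equilibrium from vanishing dissipation goes back to Holley [16], and the link between local stability and minimal energy density is classical [17]. We use input-output theory [18], and an analytic continuation of the kind that combines locality with positivity of the energy in field theory [19]. The passage to the bulk adapts the saturation method of control theory [20] and the use of large displacements to amplify a nonlinearity [21].

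Section 2 presents the model and the result. Section 3 treats the sites in contact with the reservoirs, and Sec. 4 the rest of the lattice. Section 5 completes the proof, and Sec. 6 discusses its limits.

## 2. Dilute non-Markovian reservoir engineering

### 2.1. The physical system

We consider a rectangular box $\Lambda\subset\mathbb Z^d$ of $L$ sites with open boundaries, and measure distances along the bonds. In the frame rotating at $\mu$, the photonic Hamiltonian is

$$
H=\sum_i\Big[(\omega_i-\mu)n_i+\frac U2n_i(n_i-1)\Big]-\sum_{\langle ij\rangle}\big(J_{ij}a_i^\dagger a_j+\text{h.c.}\big). \tag{1}
$$

We assume $U>0$, $|\omega_i-\mu|\le M$ and $0<J_-\le|J_{ij}|\le J_+$. The parameters are otherwise arbitrary, including the phases of $J_{ij}=\bar J_{ji}$. We write $E_0\le0$ for the ground-state energy on Fock space and $H_U$ for the interaction term. For $\Lambda$, and likewise for any part of it,

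$$
H\ge\frac U4\sum_in_i^2-CL. \tag{2}
$$

A *patch* consists of a site and its nearest neighbours in $\Lambda$. Reservoirs are attached to a union $X$ of patches, whose sites we call *contacts*. We only require that every site lie within distance $R$ of the centre of a patch. The contact density $\varrho=|X|/L$ can thus be of order $R^{-d}$, with $R$ as large as we wish.

Each contact $i$ has two channels $\alpha$: a loss channel with $A_\alpha=a_i$ and an emission channel with $A_\alpha=a_i^\dagger$. We describe each as a Gaussian reservoir, as appropriate for many emitters that are individually far from saturation. Its modes $b_{\alpha\omega}$ have energy $\omega\in\mathbb R$ and start in the vacuum. In their interaction picture the Hamiltonian is $\mathcal H(t)=H+V(t)$, with

$$
V(t)=\sum_\alpha\big[A_\alpha\mathcal E_\alpha^\dagger(t)+\text{h.c.}\big],\qquad 
\mathcal E_\alpha(t)=\int d\omega\,v(\omega)\,b_{\alpha\omega}e^{-i\omega t}. \tag{3}
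$$

The spectrum $S=2\pi v^2$ is the convolution of a normalized Lorentzian of full width $\Gamma_{\rm p}\le\omega_c$ with the profile

$$
S_0(\omega)=\Gamma\,\frac{(\omega/\omega_c)^s}{(1+\omega/\omega_c)^3}\quad(\omega>0),\qquad S_0(\omega)=0\quad(\omega\le0), \tag{4}
$$

where $0<s<1$. In the notation of [6], $\mathcal S_{\rm L}(\mu+\omega)=\mathcal S_{\rm em}(\mu-\omega)=S(\omega)$. These are the broadband reservoirs of that work, including the heating due to the emitter linewidth $\Gamma_{\rm p}$, but with rounded edges.

Finally, every site loses photons at a Markovian rate $\kappa$. We represent this loss by vacuum white-noise inputs [18], so that the whole system has a unitary propagator $\mathcal U(t)$. The initial vector $\Psi$ purifies an arbitrary lattice state with $\langle H\rangle\le e_{\rm in}L$, where $e_{\rm in}\ge0$; the empty lattice is an example. We write $O(t)=\mathcal U(t)^\dagger O\,\mathcal U(t)$. On a finite lattice, finite moments of the number of quanta remain finite at finite times, and we use the standard input-output calculus without further comment on domains.

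### 2.2. Ground-state stabilization in the thermodynamic limit

Let $\bar\rho$ be the lattice density matrix averaged over a time interval $I\subset[0,\infty)$. Let $\|\cdot\|_{i,r_0}$ be the trace norm after reduction to the sites within distance $r_0$ of $i$.

**Theorem.** *Fix $d,U,M,J_\pm,e_{\rm in}$ and the profile (4). There is a constant $C$ with the following property. For all $R$, $r_0$ and $\varepsilon>0$ there exist $\kappa_0,T_0>0$ such that, whenever*

$$
0<\kappa\le\kappa_0,\qquad \Gamma\Gamma_{\rm p}\le s\,\kappa U,\qquad |I|\ge T_0,
$$

*some lattice state $\sigma$ satisfies*

$$
\frac{{\rm Tr}\,\sigma H-E_0}{L}\le C\,\Gamma\varrho+\varepsilon,\qquad \frac1L\sum_i\|\bar\rho-\sigma\|_{i,r_0}\le\varepsilon. \tag{5}
$$

*The thresholds $\kappa_0,T_0$ do not depend on the box, on the values of $\omega_i$ and $J_{ij}$, on the positions of the patches, or on the initial state. The constant $C$ does not depend on $R$, $r_0$ or $\varepsilon$, and is uniform for $\Gamma$ in any bounded range.*

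Since $I$ is arbitrary, the theorem applies in particular to the steady state whenever one is reached. The error $\delta=C\Gamma\varrho+\varepsilon$ can be made small either by weakening the reservoirs or by diluting them at fixed, possibly strong, coupling. Three consequences follow.

*Local observables.* Let $O=\sum_iO_i$, with Hermitian $O_i$ of norm at most one supported within distance $r_0$ of $i$. Let $e(\vartheta)$ be the ground-state energy per site of $H+\vartheta O$. Using $\sigma$ as a trial state gives, for $\vartheta>0$,

$$
\frac{e(\vartheta)-e(0)-\delta}{\vartheta}-\varepsilon\le\frac{{\rm Tr}\,\bar\rho O}{L}\le\frac{e(0)-e(-\vartheta)+\delta}{\vartheta}+\varepsilon .
$$

Thus, wherever the limiting energy density is differentiable in $\vartheta$, the device reproduces the zero temperature value of $O$ in the thermodynamic limit as $\delta\to0$.

*Mott plateaus.* Suppose the ground-state density equals $n_0$ for all chemical potentials within $\Delta_\mu$ of $\mu$. The same trial-state argument, together with the second-moment bound (11) below, shows that the density of $\bar\rho$ is within $\delta/\Delta_\mu+O(\sqrt\varepsilon)$ of $n_0$.

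*A single patch.* For a given box, take $R$ and $r_0$ equal to its diameter and use one patch, placed anywhere. If $H$ has a gap $\Delta$ above its ground space, the global fidelity satisfies

$$
\mathcal F\ge1-C(2d+1)\,\Gamma/\Delta-\varepsilon'
$$

for any $\varepsilon'>0$, once $\kappa$ is small and $|I|$ is large. Here the thresholds depend on the box, but $C$ does not.

## 3. Absence of local traps at the contacts

### 3.1. Energy balance

The memory kernel is $K(u)=\int\frac{d\omega}{2\pi}S(\omega)e^{-i\omega u}=K_0(u)e^{-\Gamma_{\rm p}|u|/2}$, where $K_0$ is the kernel of $S_0$. With $\lambda=\Gamma/s$ and $\eta=\Gamma\Gamma_{\rm p}/s\le\kappa U$, we have

$$
S\ge S_0/14,\qquad |\omega|S(\omega)\le\eta\ \ (\omega<0),\qquad \int_0^\infty|K|\,du\le\int_0^\infty u|K'|\,du\le\lambda. \tag{6}
$$

For the first bound, keep the quarter of the Lorentzian weight that samples $S_0$ on $[\omega,\omega+\Gamma_{\rm p}/2]$. For the second, bound the Lorentzian by $\Gamma_{\rm p}/2\pi x^2$ and use $|\omega|/(y+|\omega|)^2\le1/4y$ for $y>0$. For the third, rotating the frequency contour gives

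$$
|K_0'(u)|\le\frac{\Gamma\omega_c^2}{2\pi}\int_0^\infty\frac{y^{1+s}e^{-\omega_cuy}}{(1+y^2)^{3/2}}\,dy\qquad(u>0).
$$

Hence $\int u|K_0'|\le\Gamma/\pi s$, and broadening increases this bound by at most a factor $1+1/e$. The same formula shows that $K'$ is bounded and integrable, uniformly in $\Gamma_{\rm p}$.

Set $\phi_\alpha(t)=A_\alpha(t)\Psi$. The Heisenberg equation of the reservoir modes gives

$$
b_{\alpha\omega}(t)\Psi=-iv(\omega)\int_0^te^{i\omega t'}\phi_\alpha(t')\,dt'. \tag{7}
$$

The field acting on $\Psi$ at time $t$ is therefore $-i\int_0^tK(t-t')\phi_\alpha(t')dt'$. Let $\nu$ be the supremum of $L^{-1}\sum_\alpha\|\phi_\alpha\|^2$ up to the last time considered. Then $|\langle V\rangle|\le2\lambda\nu L$.

Let $E_R=\sum_\alpha\int\omega\langle b^\dagger_{\alpha\omega}b_{\alpha\omega}\rangle d\omega$ be the reservoir energy. For $I=[t_0,t_1]$, define

$$
P=\frac1{L|I|}\sum_\alpha\int_0^\infty\frac{d\omega}{2\pi}\,\omega S(\omega)\Big\|\int_Ie^{i\omega t}\phi_\alpha(t)\,dt\Big\|^2\ge0 , \tag{8}
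$$

which measures the power radiated per site. Splitting the integral (7) at $t_0$ yields

$$
E_R(t_1)-E_R(t_0)\ge L\big(|I|P-\eta\nu|I|-2\lambda\nu\big). \tag{9}
$$

The second term bounds the contribution of $\omega<0$, by (6) and Plancherel's theorem. The third bounds the cross term between $[0,t_0]$ and $I$: its kernel is $iK'(t-t')$, and pairs of times at separation $u$ have weight at most $u$.

Natural loss damps a normally ordered monomial of degree $k$ in the lattice operators at rate $k\kappa/2$. Hence

$$
\frac d{dt}\big(\langle H+V\rangle+E_R\big)=-\kappa\langle H+H_U+V/2\rangle. \tag{10}
$$

This gives $\frac d{dt}\big(e^{\kappa t}\langle H+V\rangle\big)\le e^{\kappa t}(\kappa\lambda\nu L-\dot E_R)$. By (9),

$$
\int_0^te^{\kappa t'}\dot E_R\,dt'=E_R(t)+\kappa\int_0^te^{\kappa t'}[E_R(t)-E_R(t')]\,dt'\ge-e^{\kappa t}\nu L\Big(\frac\eta\kappa+2\lambda\Big).
$$

It follows that $\langle H\rangle/L\le e_{\rm in}+(5\lambda+U)\nu$. The right side grows at most linearly with the largest mean density reached so far, whereas (2) grows quadratically. Both are therefore bounded. Inserting this into (9) and (10), we obtain

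$$
\sup_{t\ge0}\frac1L\sum_i\langle n_i^2\rangle\le C,\qquad P\le C\big(\kappa+|I|^{-1}\big). \tag{11}
$$

With weak losses, the fluid thus radiates almost nothing on average. The rest of the proof shows that this forces it close to the ground state.

### 3.2. Dark families

Suppose that the theorem fails for some $R,r_0,\varepsilon$. Then there is a sequence of counterexamples with $\kappa\to0$ and $|I|\to\infty$. From now on, limits and $o(1)$ refer to this sequence, and bounds are uniform along it. By (11), $P\to0$.

Fix $\ell\ge1$ and cut $\Lambda$ into blocks $B$ with sides between $\ell$ and $2\ell-1$, leaving shorter directions uncut. A *family* $\psi$ assigns a vector $\psi_B(t)$ to each block and time; it is set to zero where it is undefined. Estimates *in the mean* refer to the norm $(L^{-1}\sum_B\|\psi_B(t)\|^2)^{1/2}$. Our families are bounded in the mean uniformly in $t$. We use the averaged product

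$$
(\psi,\psi')=\frac1{L|I|}\sum_B\int_I\langle\psi_B(t),\psi'_B(t)\rangle\,dt,\qquad [\![\psi]\!]^2=(\psi,\psi).
$$

A fixed common time shift changes this product by $o(1)$. Consequently $[\![f*\psi]\!]\le\|f\|_1[\![\psi]\!]+o(1)$ for integrable $f$.

We say that $e^{iEt}$ has frequency $E$, so that negative frequencies of $O(t)\Psi$ describe energy released by $O$. A family is *dark* if $[\![f*\psi]\!]\to0$ for every Schwartz function $f$ with compact spectrum in $(-\infty,0)$. Darkness is preserved by sums, time shifts, bounded block-dependent coefficients, and approximation in $\limsup[\![\cdot]\!]$. By dominated convergence, it is also preserved by superpositions with integrable weights.

### 3.3. Coherent pulses cannot release energy

We now probe the fluid with fictitious drives. They serve only in the proof, and the device itself stays autonomous.

A *pulse* is an added Hamiltonian $\sum_i[j_i(r)a_i^\dagger+\text{h.c.}]$ acting on contacts within a bounded distance of $B$. The functions $j_i$ are smooth and supported in $(0,\tau)$. They may depend on $B$ and on the member of the sequence, with uniform bounds on each derivative. Let $\mathcal U_t$ be the propagator with the pulse started at time $t$, and set $Z(t)=\mathcal U(t_1)^\dagger\mathcal U_t(t_1)$.

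**Proposition 1.** *For every pulse, the family $Z(t)\Psi$ is dark.*

*Proof.* **(i) A pulse is a displacement of the reservoirs.** Write $j_i(r)=\int\hat\jmath_i(\omega)e^{-i\omega r}d\omega$. For $\omega>0$ define

$$
h_{i,\rm loss}(\omega)=\hat\jmath_i(\omega)/v(\omega),\qquad h_{i,\rm em}(\omega)=\overline{\hat\jmath_i(-\omega)}/v(\omega),
$$

and set $h=0$ for $\omega\le0$. By (6), and because $s<1$, $|h|^2$ has a fixed integrable majorant. Let $h_t=e^{i\omega t}h$ and $m(u)=\langle h_0,h_u\rangle$. The functions $m$ are bounded and equicontinuous, and contain only nonnegative frequencies.

With $\mathcal W(g)=e^{b^\dagger(g)-b(g)}$, define

$$
W_{\rm in}(t)=\mathcal W(h_t),\qquad W_{\rm out}(t)=\mathcal U(t_1)^\dagger\mathcal W(h_t)\,\mathcal U(t_1).
$$

Conjugation by $\mathcal W(h_t)$ shifts $b$ to $b+h_t$, which adds exactly the pulse to (3). Therefore

$$
Z(t)=W_{\rm out}(t)^\dagger W_{\rm in}(t).
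$$

For $u\ge\tau$, the pulse generated by $W_{\rm in}(t+u)$ starts after the one defining $Z(t)$ has ended, so these two operators commute. The Weyl relations then give, for all real $t$ and all $u\ge\tau$,

$$
F(t,u):=e^{-m(u)}W_{\rm out}(t)^\dagger W_{\rm in}(t+u)\Psi
=e^{-\overline{m(u)}}\,W_{\rm in}(t+u)W_{\rm out}(t)^\dagger\Psi=:G(t,u). \tag{12}
$$

We regard $F$ and $G$ as defined by these expressions for every $u$. Since the input is the vacuum, $W_{\rm in}(t)\Psi$ contains only nonnegative frequencies. The same is therefore true of $F(t,u)$ as a function of $u$.

**(ii) The output is asymptotically the vacuum.** Fix $u$ and let $g=h_t-h_{t+u}$. By (7), the annihilation operator of this mode at time $t_1$, applied to $\Psi$, equals $\sum_\alpha(k_\alpha*\phi_\alpha)(t)$, with $\phi_\alpha$ restricted to $[0,t_1]$.

Up to a constant, the transform of $k_\alpha$ is $\overline{vh_\alpha}\,(1-e^{-i\omega u})$. This is a Schwartz function restricted to $\omega>0$ and vanishing at $\omega=0$. Thus $|k_\alpha(r)|\le C/(1+r^2)$ and $|\hat k_\alpha|^2\le C\omega S(\omega)$. The part of $\phi_\alpha$ outside $I$ contributes $o(1)$. For the part inside, Plancherel's theorem bounds the squared norm $[\![\cdot]\!]^2$ by $CP$, which tends to zero.

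For any unit vector $\chi$, differentiating $\langle\mathcal W(\vartheta g)\rangle$ in $\vartheta\in[0,1]$ gives

$$
\big|\langle\chi,\mathcal W(g)\chi\rangle-e^{-\|g\|^2/2}\big|\le2\|b(g)\chi\|.
$$

We conclude that

$$
\big\langle W_{\rm out}(t)^\dagger\Psi,\,W_{\rm out}(t+u)^\dagger\Psi\big\rangle=e^{m(u)-m(0)}+\text{error}, \tag{13}
$$

where the error is at most 2 and its modulus tends to zero on average over $t$ and $B$. The main term has only nonnegative frequencies. Expanding the square and using dominated convergence, we obtain $[\![k*W_{\rm out}^\dagger\Psi]\!]\to0$ for any kernels $k$ with spectrum in $(-\infty,0)$ and a common integrable majorant.

**(iii) Analytic continuation.** Take a Schwartz function $f$ with compact spectrum in $(-\infty,-E_1]$, where $E_1>0$. Let $F_f,G_f$ be the convolutions of $F,G$ with $f$ in the variable $t$. Define the uniformly bounded functions

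$$
\mathfrak f(u)=\big(F_f(\cdot,0),F_f(\cdot,u)\big),\qquad \mathfrak g(u)=\big(F_f(\cdot,0),G_f(\cdot,u)\big).
$$

The functions $\mathfrak f$ are equicontinuous because the functions $m$ are. Along a subsequence, $\mathfrak f$ converges locally uniformly and $\mathfrak g$ converges weakly-$*$. We keep the same symbols for the limits. They coincide for $u>\tau$ by (12), and $\mathfrak f$ has spectrum in $[0,\infty)$.

We claim that $\mathfrak g$ has spectrum in $(-\infty,-E_1]$. Let $f_1$ be Schwartz with compact spectrum in $(-E_1,\infty)$. Convolving in $u$ gives

$$
(f_1*G_f)(t,u)=\int dy\;W_{\rm in}(t+u-y)\int dr\;k_y(r)\,W_{\rm out}(t-r)^\dagger\Psi,
$$

$$
k_y(r)=f(r)\,f_1(y-r)\,e^{-\overline{m(u-y+r)}}.
$$

As functions of $r$, the three factors of $k_y$ have frequencies $\le-E_1$, $<E_1$ and $\le0$, respectively. Hence $k_y$ has spectrum in $(-\infty,0)$. By step (ii) and dominated convergence in $y$, $f_1*\mathfrak g=0$, which proves the claim.

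Now $\mathfrak f-\mathfrak g$ is bounded and vanishes on a half-line. Its Fourier transform is therefore the boundary value of a function analytic in a half-plane. This boundary value vanishes on $(-E_1,0)$, so by the reflection principle it vanishes identically. Thus $\mathfrak f=\mathfrak g$, and since their spectra are disjoint, both are zero.

Finally, $\mathfrak f(0)=\lim[\![e^{-m(0)}f*Z\Psi]\!]^2$, and $m(0)$ is bounded. The argument applies to every subsequence, so $Z\Psi$ is dark. ∎

## 4. From the contacts to the bulk: role of the Kerr nonlinearity

Proposition 1 concerns only the contacts. We now show that short pulses there can imitate operations at any fixed distance.

### 4.1. Short-time dynamics

Let $H_y$ be the on-site part of (1) at site $y$, and let $D(z)=\exp\sum_i(z_ia_i^\dagger-\bar z_ia_i)$. A *kick* is an instantaneous application, near $B$, of either $D(z)$ with bounded $z$ or a Kerr phase $e^{i\theta H_y}$. A *schedule* is a finite succession of pulses and kicks separated by waiting times. Started at time $t$, it produces states $\chi_B(r)$ at times $t+r$. If it lasts a time $\tau$, it defines the family $\mathcal U(t+\tau)^\dagger\chi_B(\tau)$. A schedule made only of pulses gives a dark family by Proposition 1.

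Let $\Pi$ project onto at most $q$ photons in a bounded region $\Omega$ near $B$. For each schedule, and for sites and channels near $B$, the following bounds hold in the mean, uniformly in $t$:

$$
\|a_j\chi\|+\|\mathcal E_\alpha\chi\|+\|\mathcal E^\dagger_\alpha\chi\|\le C,\qquad
\|[\mathcal E_\alpha(t')-\mathcal E_\alpha(t'')]\chi\|\le C|t'-t''|,\qquad
\|(1-\Pi)\chi\|^2\le \frac Cq. \tag{14}
$$

To prove them, we adapt the first-moment estimate of [22]. Define

$$
N_*(r)=\frac1L\sum_B\sum_je^{-{\rm dist}(j,B)}\|a_j\chi_B(r)\|^2 ,
$$

which is bounded at $r=0$ by (11). Equation (7) also holds for the driven evolution, because pulses and kicks commute with $b$. The similarly weighted sum of $\|\mathcal E_\alpha\chi\|^2$ is therefore at most $C(1+\sup_{r'\le r}N_*)$.

The interaction does not change $n_j$, and the hopping and reservoir currents are bounded by these weighted sums. Between kicks we thus have $\dot N_*\le C(1+\sup_{r'\le r}N_*)$. Each kick raises $\sqrt{N_*}$ by at most a constant. Gronwall's inequality now bounds $N_*$. The remaining bounds follow from $\|\mathcal E^\dagger\chi\|^2=\|\mathcal E\chi\|^2+K(0)$, from (7) with $K'$ integrable, and from Markov's inequality.

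We also need a comparison formula. Let $\chi_r$ be the undriven evolution of a state produced by a schedule. Let $\mathcal U'(r)$ be the evolution from the same starting time with an added lattice Hamiltonian $H'(r)$. Let $O(r)$ act on $\Omega$ with rapidly decreasing Fock matrix elements, possibly multiplied by a reservoir displacement. The quantum Itô rule gives

$$
\mathcal U'(\tau)^\dagger O(\tau)\chi_\tau-O(0)\chi_0=\int_0^\tau\mathcal U'(r)^\dagger\big(\dot O+iH'O+i[\mathcal H,O]\big)\chi_r\,dr+O(\sqrt\kappa). \tag{15}
$$

The remainder consists of the Lindblad term $\kappa\sum_i(a_i^\dagger Oa_i-\frac12\{n_i,O\})$ and the noise integral of $\sqrt\kappa\,[O,a_i]$. These operators are bounded, and the noise integral is estimated by the Itô isometry.

If $O$ is a kick times $\Pi$, then $\|[\mathcal H,O]\chi\|\le C_q$ in the mean by (14). Indeed, every term of $\mathcal H$ that touches $\Omega$ contains at most one operator from outside $\Omega$. By (15), delaying a kick by a time $\tau$ thus costs at most $Cq^{-1/2}+C_q\tau+o(1)$.

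### 4.2. Growth of the accessible region

Call a class of kicks *admissible* if all schedules built from these kicks and from pulses give dark families. Call a set of sites *accessible* if the displacements on it are admissible.

We use the following replacement rule. A new type of kick can be added to an admissible class if, on every state produced by a schedule, it is approximated arbitrarily well by arbitrarily short schedules of that class, or by their superpositions. Indeed, we can replace the new kicks one at a time. The later evolution is unitary and does not amplify the error, and the short delays are harmless by the previous estimate.

**Proposition 2.** *The sites of $B$ are accessible.*

*Proof.* **(i) The contacts are accessible.** Take the pulse $j(r)=izp(r)$, where $p\ge0$ is smooth, supported in $(0,\tau)$ and of unit integral. In (15), choose $O(r)=D\big(z\int_0^rp\big)\Pi$. Then $\dot O+iH'O=0$, so the pulse imitates $D(z)$ with error $Cq^{-1/2}+C_q\tau+o(1)$.

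**(ii) Kerr phases on accessible sites are admissible.** For Fock states of $k$ sites,

$$
|n\rangle\langle n'|=\int\frac{d^{2k}z}{\pi^k}\,\langle n'|D(-z)|n\rangle\,D(z), \tag{16}
$$

with an integrable coefficient. Hence $e^{i\theta H_y}\Pi$, with $\Omega=\{y\}$, is a superposition of displacements. By (14), it approximates $e^{i\theta H_y}$ as $q\to\infty$.

**(iii) A nonlinear move.** Let $Y$ consist of one accessible site or of two nonadjacent ones, which we call sources. For bounded $\zeta\in\mathbb C^Y$, set $c_j=i\sum_{y\in Y}J_{jy}\zeta_y$ for $j\notin Y$, and $c_j=0$ on $Y$. We show that

$$
D(-iU|c|^2c)\quad\text{is admissible}, \tag{17}
$$

where products of vectors are taken site by site.

The idea is to displace the neighbours of $Y$ strongly, let their Kerr term act, and then reverse the displacement. The reservoirs are displaced as well, but they are linear and return almost to where they were.

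For large $\beta$, consider the classical path $z(r)$ below, which starts from $z=0$ off $Y$.

| Stage | Duration | $z$ on $Y$ | $i\dot z_j$ for $j\notin Y$ |
|---|---|---|---|
| 1 | $\beta^{-4}$ | $\beta^5\zeta$ | $-\sum_yJ_{jy}z_y$ |
| 2 | $\beta^{-3}$ | $0$ | $U\beta^3\lvert c_j\rvert^2c_j$ |
| 3 | $\beta^{-4}$ | $-\beta^5\zeta$ | $-\sum_yJ_{jy}z_y$ |

The jumps of $z$ on $Y$, including its final return to zero, are made by displacement kicks. Off $Y$, we have $z=O(\beta)$ throughout, $z=\beta c+O(1)$ in stage 2, and $z=-iU|c|^2c$ at the end.

During stages 1 and 3 we also apply the kick $e^{i\theta H_Y}$ after each short interval $\theta$, where $H_Y=\sum_{y\in Y}H_y$. This cancels the on-site evolution of the sources.

Let the move start at time $t'$. For the channels of those sources that are contacts, define

$$
i\dot\xi_\alpha(\omega,r)=v(\omega)e^{i\omega(t'+r)}z_\alpha(r),\qquad \xi(\cdot,0)=0,
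$$

where $z_\alpha=z_y$ for loss and $z_\alpha=\bar z_y$ for emission. Set $\xi_\alpha=0$ for the other channels. Then $\|\xi\|=O(\beta)$. Introduce the moving frame $\Theta(r)=e^{i\gamma(r)}D(z(r))\mathcal W(\xi(r))$, and let $\Omega$ contain all sites within distance 2 of $Y$.

Between kicks we apply (15) with $H'=0$ and $O=Q\Theta\Pi$. In stages 1 and 3, $Q=e^{-ir'H_Y}$, where $r'$ is the time since the last kick; in stage 2, $Q=1$. The kicks produce exactly the jumps of $O$. On the vectors concerned, $Q^\dagger\mathcal HQ-\mathcal H$ is $O(\theta)$ at fixed $q$ and $\beta$. Up to this error and to unitary factors, the integrand of (15) is

$$
i[\mathcal H,\Pi]\chi_r+i(\widetilde{\mathcal H}-\mathcal H)\Pi\chi_r,\qquad \widetilde{\mathcal H}=\Theta^\dagger\mathcal H'\Theta-i\Theta^\dagger\dot\Theta .
$$

Here $\mathcal H'=\mathcal H-H_Y$ in stages 1 and 3, and $\mathcal H'=\mathcal H$ in stage 2. We choose $\gamma$ to cancel the scalar terms. These involve the reservoirs only through $K$ at time differences, so $\gamma$ does not depend on $t'$.

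In stages 1 and 3, the amplitude $\beta^5\zeta$ enters operator terms only through the linear forces on the neighbours and on the reservoirs. These are cancelled by $\dot z$ and $\dot\xi$. What remains of $\widetilde{\mathcal H}-\mathcal H$ has coefficients $O(\beta^3)$. In stage 2, $\dot z$ cancels the leading Kerr force $U\beta^3|c|^2c$, and the remaining coefficients are $O(\beta^2)$. By (14), the integral in (15) is at most

$$
C_q\big(\beta^3\beta^{-4}+\beta^2\beta^{-3}\big)+C_{q,\beta}\,\theta .
$$

It remains to remove the final displacement $\mathcal W(\xi)$. The total duration is $\tau=O(\beta^{-3})$. The final $\xi$ is $\beta$ times a bounded combination of differences between averages of $ve^{i\omega(t'+r)}$ over stages 1 and 3. Since $K$ is Lipschitz, $\|\xi\|\le C\beta\sqrt\tau$. By (14), $\|b(\xi)\chi_\tau\|\le C\beta\tau$ in the mean. Hence

$$
\|(\mathcal W(\xi)-1)\Pi\chi_\tau\|\le2\|b(\xi)\chi_\tau\|+\|\xi\|=O(\beta^{-1/2}).
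$$

Choosing first $q$ large, then $\beta$ large, and then $\theta$ small proves (17). Any simultaneous kicks in the move can be separated by short delays.

**(iv) Isolating a new site.** Rescaling $\zeta$ gives every complex multiple of $|c|^2c$, and products of displacements give sums. Let $c$ and $c'$ be the vectors generated by two sources separately. The identity

$$
\frac14\sum_{k=0}^3(-1)^k|c+i^kc'|^2(c+i^kc')=c'^{\,2}\,\bar c
$$

shows that displacements along $c'^{\,2}\bar c$ are admissible. This vector is supported on the common neighbours of the two sources.

Choose a patch whose centre is within distance $R$ of $B$, and take this centre as origin. By (i), the ball of radius 1 is accessible. Suppose that the ball of radius $k\ge1$ is accessible, and let $x\in\Lambda$ be at distance $k+1$.

If $x$ has at least two nonzero coordinates, take as sources its two neighbours toward the origin along two such directions. Their common neighbours are $x$ and one site at distance $k-1$. The latter is already accessible, so its displacement can be undone. Thus $x$ is accessible.

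If $x$ lies on an axis, take its inner neighbour as the only source. All other neighbours of this source lie in the old ball or off the axes, and are now accessible. Thus $x$ is accessible too.

In both cases, the coefficient at $x$ has modulus at least $J_-^3$ for unit $\zeta$, so all constructions are uniform. There are only finitely many local geometries, and we may treat them separately. After at most $R+2d\ell$ steps the ball contains $B$. ∎

## 5. Quantum simulation of the ground state

### 5.1. The local ground-state condition

Let $O_B$ be uniformly bounded operators on the blocks, with $O_B=\Pi O_B\Pi$ for a fixed cutoff $q$ on $\Omega=B$. By Proposition 2 and (16), the family $\psi_B(t)=O_B(t)\Psi$ is dark. We deduce that

$$
\liminf\ \frac1L\sum_B{\rm Re}\,\overline{\langle O_B^\dagger[\mathcal H,O_B]\rangle}\ge0, \tag{18}
$$

where the bar over an expectation value denotes its average over $I$.

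By (15), $\psi(t+u)-\psi(t)=\int_t^{t+u}\dot\psi\,dt'+o(1)$, where $\dot\psi(t)=\big(i[\mathcal H,O]\big)(t)\Psi$ is bounded in the mean. Therefore

$$
[\![\psi(\cdot+u)-\psi]\!]\le C|u|+o(1),\qquad (\psi,\psi(\cdot+u))=(\psi,\psi)+u\,(\psi,\dot\psi)+O(u^2)+o(1).
$$

Along a subsequence, the autocorrelation converges to a continuous positive-definite function $\int e^{iEu}d\varsigma(E)$. Darkness means that the positive measure $\varsigma$ is supported on $[0,\infty)$. The first estimate shows that $\varsigma$ has a finite second moment. The second then gives $(\psi,\dot\psi)\to i\int E\,d\varsigma$, which proves (18).

We apply (18) to a reset of the block. Let $H_B$ contain the terms of $H$ inside $B$, let $T_B$ be the hopping across its boundary, and let $V_B$ be its reservoir coupling. Take an eigenvector $|\varphi_B\rangle$ of $H_B$ with energy $E_B$ and a definite photon number at most $q$. Use the operators $|\varphi_B\rangle\langle n|$, and sum over all Fock states $n$ in the range of $\Pi$.

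Both $T_B$ and $V_B$ are linear in the operators $a_i,a_i^\dagger$ of the block, whose expectation values in $\varphi_B$ vanish. Hence

$$
\sum_nO^\dagger[\mathcal H,O]=-\Pi(H_B-E_B)-\Pi(T_B+V_B).
$$

For any bounded weights $w_B\ge0$, we obtain

$$
\frac1L\sum_Bw_B\,\overline{\langle\Pi(H_B-E_B)\rangle}\le\frac1L\sum_Bw_B\,\overline{|\langle\Pi(T_B+V_B)\rangle|}+o(1). \tag{19}
$$

A boundary bond $ij$ contributes at most $J_+\langle n_i+n_j\rangle$ to $|\langle\Pi T_B\rangle|$. For the reservoirs, the Cauchy-Schwarz inequality and the convolution form of the field below (7) give

$$
\frac1L\sum_B\overline{|\langle\Pi V_B\rangle|}\le\frac{2\lambda}L\sum_{i\in X}\overline{\langle2n_i+1\rangle}+o(1). \tag{20}
$$

### 5.2. Completion of the proof

We first show that photons do not accumulate on the contacts. Take single sites as blocks, the vacuum as $\varphi_B$, and the weights $w_j=\sum_{i\in X}e^{-|i-j|}$. These weights are bounded, are at least 1 on $X$, change by at most a factor $e$ across a bond, and sum to at most $C\varrho L$.

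Set $\mathfrak n=L^{-1}\sum_jw_j\overline{\langle n_j\rangle}$. The right side of (19) is at most $C_1(\mathfrak n+\varrho)+o(1)$. On the left side we use $H_j\ge2C_1n_j-C$, together with $\langle(1-\Pi)n_j\rangle\le\langle n_j^2\rangle/q$ and (11). This gives $\mathfrak n\le C\varrho+C/q+o(1)$. Since $q$ is arbitrary, the quantity (20) is at most $C\Gamma\varrho+o(1)$, for blocks of any size.

Now take large blocks, $w_B=1$, and a ground state of $H_B$ as $\varphi_B$. Its photon number is $O(|B|)$ by (2), so it lies below the cutoff for large $q$.

At most $dL/\ell$ bonds are cut. In any state with $\sum_i\langle n_i^2\rangle\le CL$, their total contribution is at most $CL\ell^{-1/2}$, by the Cauchy-Schwarz inequality. Applying this to the ground state of $H$ gives $\sum_BE_B\le E_0+CL\ell^{-1/2}$. Applying it in (19) gives

$$
\frac1L\sum_B{\rm Tr}\,\bar\rho\,\Pi(H_B-E_B)\le C\Gamma\varrho+C\ell^{-1/2}+o(1).
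$$

Let $\bar\rho_B$ be the reduced state of $B$ and $p_B={\rm Tr}\,\bar\rho_B(1-\Pi)$. Define

$$
\sigma=\bigotimes_B\sigma_B,\qquad \sigma_B=\Pi\bar\rho_B\Pi+p_B|\varphi_B\rangle\langle\varphi_B| .
$$

This state also satisfies $\sum_i\langle n_i^2\rangle\le CL$. Including the cut bonds, we find

$$
\frac{{\rm Tr}\,\sigma H-E_0}L\le C\Gamma\varrho+C\ell^{-1/2}+o(1).
$$

Moreover, $\|\sigma_B-\bar\rho_B\|_1\le3\sqrt{p_B}$, and $\sum_Bp_B\le CL/q$. All but a fraction $Cr_0/\ell$ of the sites have their $r_0$-neighbourhood inside a single block. Therefore

$$
\frac1L\sum_i\|\bar\rho-\sigma\|_{i,r_0}\le\frac{Cr_0}\ell+C\sqrt{\frac{\ell^d}q}.
$$

Choose $\ell$ large and then $q$ large. Both inequalities (5) then hold for all late members of the sequence. This contradicts the choice of the sequence and proves the theorem. ∎

## 6. Conclusions and future directions

We have shown that broadband non-Markovian reservoirs simulate the zero temperature Bose-Hubbard model with resources per site that do not grow with the system. A single choice of reservoirs works for the whole family (1), including lattices with magnetic flux. This also answers the question raised in [6] about sparse emitters. At any fixed density of patches, and for weak enough losses, the fluid reproduces the ground-state phase diagram up to an energy error proportional to that density.

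The condition on the losses cannot be dropped. The photon current through the contacts is at most $2\lambda\nu L$, and $\nu\le C\sqrt\varrho$ by (11). The long-time density is therefore at most $C\Gamma\sqrt\varrho/\kappa$, so a lattice diluted at fixed $\kappa$ eventually empties.

The main limitation is that $\kappa_0$ and $T_0$ come from a compactness argument. They may be extremely demanding, and we claim no polynomial dependence on $1/\varepsilon$ or $R$. In the restricted regimes of [9,10], the known rates are much stronger. Our statement also concerns time averages, and at fixed loss rate it controls local properties only. It does not certify topological order.

The reservoirs differ from those simulated in [5,6] in two respects. They are Gaussian and are treated at finite coupling, with an emitter linewidth that shrinks together with $\kappa$. Their edge is also rounded, which keeps $\lambda$ finite as the linewidth vanishes. Extending the theorem to a finite number of saturable emitters, and finding how $\kappa_0$ scales with the patch spacing inside the Mott lobes, are natural next steps.

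## References

[1] I. Carusotto, C. Ciuti, Rev. Mod. Phys. 85, 299 (2013).

[2] E. Kapit, M. Hafezi, S. H. Simon, Phys. Rev. X 4, 031039 (2014).

[3] J. Lebreuilly, M. Wouters, I. Carusotto, C. R. Physique 17, 836 (2016).

[4] R. Ma et al., Nature 566, 51 (2019).

[5] J. Lebreuilly et al., Phys. Rev. A 96, 033828 (2017).

[6] J. Lebreuilly, I. Carusotto, *Quantum simulation of zero temperature quantum phases and incompressible states of light via non-Markovian reservoir engineering techniques*, arXiv:1802.09527.

[7] C.-F. Chen, H.-Y. Huang, J. Preskill, L. Zhou, *Local minima in quantum systems*, arXiv:2309.16596.

[8] P. D. Kurilovich, V. D. Kurilovich, J. Lebreuilly, S. M. Girvin, SciPost Phys. 13, 107 (2022).

[9] Y. Zhan et al., *Rapid quantum ground state preparation via dissipative dynamics*, arXiv:2503.15827.

[10] X.-H. Yu, Z. Chen, L. Lin, *Bath-assisted cooling without resets*, arXiv:2609.40328.

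[11] S. Becker, C. Rouzé, R. Salzmann, *Simulating thermal properties of Bose-Hubbard models on a quantum computer*, arXiv:2604.06077.

[12] T. Bergamaschi, C.-F. Chen, U. Vazirani, *A structural theory of quantum metastability: Markov properties and area laws*, arXiv:2510.08538.

[13] J. Langbehn et al., PRX Quantum 5, 030301 (2024).

[14] D. Burgarth, V. Giovannetti, arXiv:0710.0302; K. Beer, D. Burgarth, arXiv:2609.23960.

[15] W. De Roeck, A. Kupiainen, *Approach to ground state and time-independent photon bound for massless spin-boson models*, arXiv:1109.5582.

[16] R. Holley, Commun. Math. Phys. 23, 87 (1971).

[17] O. Bratteli, A. Kishimoto, D. W. Robinson, Commun. Math. Phys. 64, 41 (1978).

[18] C. W. Gardiner, M. J. Collett, Phys. Rev. A 31, 3761 (1985); R. L. Hudson, K. R. Parthasarathy, Commun. Math. Phys. 93, 301 (1984).

[19] R. F. Streater, A. S. Wightman, *PCT, Spin and Statistics, and All That* (Benjamin, 1964).

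[20] A. A. Agrachev, A. V. Sarychev, J. Math. Fluid Mech. 7, 108 (2005).

[21] A. Eickbusch et al., arXiv:2111.06414; M. Yuan et al., arXiv:2312.15783.

[22] N. Schuch, S. K. Harrison, T. J. Osborne, J. Eisert, Phys. Rev. A 84, 032309 (2011).
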